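\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Cycles and residues for $\GSp(4)\times\GL(2)$]{A short proof of the cycle formula for residues of degree eight $L$-functions of $\GSp(4)\times\GL(2)$}
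\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Lemma's formula relating a cycle class to the residue of a degree eight $L$-function of $\GSp(4)\times\GL(2)$. No archimedean Whittaker function or zeta integral is computed. The pole produces an invariant linear form at infinity, and an induction shows that such a form cannot vanish on the cohomological vector. The comparison with the Deligne rational structure is a determinant of size two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic cycles are expected to govern a motivic $L$-function at the edge of its half-plane of convergence. Let $M$ be a pure motive over $\Q$ of weight $2n-2$, and suppose that $M(n)$ has no integral motivic cohomology. Write $\cE=\mathrm{Ext}^1_{\mathrm{MHS}^+_\R}(\R(0),M_B(n)_\R)$, and let $\cD$ be the Deligne rational structure on $\det\cE$.

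\begin{conj*}[Tate, Beilinson; see \cite{DS,Ne}]
The cycle classes in $M_B(n-1)$ define a rational structure $\cZ$ on $\cE$. The function $L(s,M)$ has a pole of order $\dim\cZ$ at $s=n$, and its leading coefficient satisfies $\det\cZ=L^*(n,M)\,\cD$.
\end{conj*}

F.~Lemma \cite{Le} obtained a formula of this shape for the product of the Siegel threefold $S$ and the modular curve $Y$. Let $\Pi$ and $\sigma$ be cuspidal automorphic representations of $\GSp(4,\A)$ and $\GL(2,\A)$ whose archimedean components are discrete series, cohomological for the trivial coefficient system. Suppose that $\Pi$ is globally generic. Let $E\subset\C$ be a number field over which $\Pi_f$ and $\sigma_f$ are defined, and let $L(s,\Pi\times\sigma)$ be the degree eight Euler product over all primes. Put
$$
G=\GSp(4)\times\GL(2),\qquad H=\{(h_1,h_2)\in\GL(2)^2\mid\det h_1=\det h_2\}.
$$
We embed $H$ in $G$ by $h\mapsto(h_1\oplus h_2,h_2)$, where $h_1$ acts on the coordinates $1,3$ and $h_2$ on the coordinates $2,4$. At level $N$ this gives a surface $Z_N$ in $S(N)\times Y(N)$.

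Take $n=3$, and let $M$ be the $(\Pi_f\times\sigma_f)$-part of the interior cohomology $H^4_!(S\times Y)$, with coefficients in $E$. We write $\cD(\Pi_f\times\sigma_f)$ for its Deligne $E$-structure, and $\cZ(\Pi_f\times\sigma_f)$ for the image in $\cE$ of
$$
\Hom_{E[G(\A_f)]}\bigl(\Pi_f\times\sigma_f,\;E[G(\A_f)]\,\mathrm{cl}(Z_N)\bigr)\subset M_B(2)^+ .
$$
The level $N$ is taken sufficiently divisible, as is implicit in \cite{Le}. Let $p(\Pi\times\sigma)=p(\Pi)p(\sigma)$ be the de Rham--Whittaker period of section \ref{s:periods}. We regard the period and the residue as elements of $\C\otimes_\Q E$, with one component for each conjugate of $\Pi_f\times\sigma_f$.

\begin{thm}\label{main}
If $\Pi$ and $\sigma$ have trivial central characters and $s=1$ is a pole of $L(s,\Pi\times\sigma)$, then this pole is simple and
$$
\cZ(\Pi_f\times\sigma_f)=p(\Pi\times\sigma)\,\Res_{s=1}L(s,\Pi\times\sigma)\,\cD(\Pi_f\times\sigma_f).
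$$
\end{thm}

\begin{cor}\label{tate}
Under the same hypotheses, $\cZ(\Pi_f\times\sigma_f)\neq0$.
\end{cor}

These are Thm.~1.1 and Cor.~1.2 of \cite{Le}. The period depends on the scaling of an archimedean vector, and Thm.~\ref{general} gives the formula for every scaling. In Thm.~\ref{main} the vector is scaled so that its zeta integral equals $1$ at $s=1$. This absorbs a universal factor $(2\pi i)^8$ which \cite{Le} places elsewhere; see Rem.~\ref{r:norm}.

The overall plan is that of \cite{Le}, and goes back to the case of Hilbert modular surfaces \cite{HLR}: an integral over the cycle is an automorphic period, which is the residue of a zeta integral. Like \cite{Le}, we quote the multiplicities of endoscopic representations (Thm.~\ref{t:mult}) and the global and $p$-adic theory of Novodvorsky's integral (Thm.~\ref{t:nov}). There are two main simplifications.

The first is at infinity. The proof in \cite{Le} rests on Moriyama's evaluation of the archimedean integral \cite{Mo}, which requires explicit formulas for the Whittaker functions of the large discrete series. Sweeting \cite{Sw} proved Cor.~\ref{tate}, in much greater generality, by the theta correspondence; she too evaluates an archimedean integral. We use the pole instead. It makes the archimedean integral at $s=1$ an invariant linear form under $H(\R)$, and no non-zero invariant form kills the cohomological vector (Lem.~\ref{l:test}).

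The second is in Hodge theory. In \cite{Le} one finds a generator of the Beilinson rational structure, pairs it with a differential form, computes the determinant of the comparison isomorphism, and converts to the Deligne structure. Prop.~\ref{p:det} does all this with one determinant. It also shows that a single test vector suffices, and it carries the non-vanishing to all embeddings of $E$. The multiplicity one theorem of Jiang and Soudry is not needed. We know of no earlier proof of Thm.~\ref{main} other than \cite{Le}. The same period is studied in general weight, with $p$-adic applications, in \cite{GOR}.

Section \ref{s:motive} reduces the theorem to the computation of a period. Section \ref{s:zeta} contains the local lemmas, and section \ref{s:proof} concludes. The hypotheses of Thm.~\ref{main} are in force throughout.

\section{The motive and the cycle}\label{s:motive}

\subsection{Cohomology of the Shimura varieties}

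Put $\rho=\Pi\boxtimes\sigma$, and let $\rho_E$ be the $E$-model of $\rho_f$. For $\tau:E\to\C$ put $\rho_f^\tau=\rho_E\otimes_\tau\C$. Subscripts $\R$ and $\C$ denote extension of scalars from $\Q$. Cohomology is taken in the limit over all levels.

Let $\fp^\pm\subset\mathfrak{sp}_4(\C)$ consist of the matrices $\left(\begin{smallmatrix}A&\pm iA\\ \pm iA&-A\end{smallmatrix}\right)$ with $A$ symmetric. The choices $A=E_{11}$, $E_{12}+E_{21}$, $E_{22}$ give root vectors $X_{\pm(2,0)}$, $X_{\pm(1,1)}$, $X_{\pm(0,2)}$. The same formula with $A=1$ defines $X_{\pm2}\in\mathfrak{sl}_2(\C)$. Put $K=\mathrm U(2)\times\SO(2)\subset G(\R)$.

The spaces $H^3_!(S,\C)$ and $H^1_!(Y,\C)$ are the spaces of harmonic cusp forms, and they are semisimple direct summands of the cohomology \cite{Bo,Ta}. Two representations of $\GSp(4,\R)$ contribute to the first. The holomorphic discrete series $\Pi^H_\infty$ gives one class of each type $(3,0)$, $(0,3)$. The generic discrete series, which is $\Pi_\infty$, gives one class of each type $(2,1)$, $(1,2)$.

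\begin{thm}[Piatetski-Shapiro--Soudry, Weissauer]\label{t:mult}
\leavevmode
\begin{enumerate}
\item[(i)] A globally generic cuspidal representation is not CAP \cite[Thm.~1.1]{PSS2}. Hence its finite part is not a subquotient of the boundary cohomology of $S$, nor of $H^3(S)/H^3_!(S)$ \cite[Ch.~1]{We2}.
\item[(ii)] If $L(s,\Pi\times\sigma)$ has a pole at $s=1$, then $\Pi$ is the lift from $\mathrm{GSO}(2,2)$ of two inequivalent cuspidal representations of $\GL(2,\A)$ \cite[Thm.~1.3]{PSS1}, \cite[Lem.~5.2]{We2}.
\item[(iii)] A cuspidal representation which agrees with such a lift at almost all places has multiplicity one, and is non-generic at an even number of places \cite[Thm.~5.2]{We2}.
\end{enumerate}
\end{thm}

Let $M_1$ and $M_2$ be the multiplicity spaces of $\Pi_f$ in $H^3_!(S)$ and of $\sigma_f$ in $H^1_!(Y)$, so that $M=M_1\otimes_EM_2$. Each has a Betti and an algebraic de Rham realization over $E$. We view both inside the complexification, on which the involution $F_\infty$ induced by complex conjugation of points acts linearly.

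By (ii) and (iii), $\Pi$ has multiplicity one and $\Pi^H_\infty\otimes\Pi_f$ is not cuspidal. So $M_1$ has rank two and types $(2,1)$, $(1,2)$. This holds at every embedding of $E$, because the Hodge filtration is defined over $E$. Likewise $M_2$ has rank two and types $(1,0)$, $(0,1)$. Choose generators $\omega$ of $F^2M_{1,dR}$ and $\eta$ of $F^1M_{2,dR}$. Then $\omega\otimes\eta$ generates $F^3M_{dR}$, and we put
$$
\xi=\omega\otimes F_\infty\eta\in M_\C .
$$

The representations $\Pi_f$ and $\sigma_f$ are self-dual (for $\Pi_f$, see \cite[Lem.~1.1]{We1}). Fix non-zero invariant bilinear forms $(\ ,\ )$ on their $E$-models. Poincar\'e duality defines perfect pairings on $M_1$ and $M_2$ by
$$
\int m(v)\cup m'(v')=\langle m,m'\rangle\,(v,v'),
$$
the integral being weighted by the rational volume of the level subgroup. They take values in $E$ on the Betti realizations. On the de Rham realizations they take values in $(2\pi i)^3E$ and $2\pi iE$ respectively. Their tensor product is, up to sign, the Poincar\'e pairing on $M$.

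\subsection{The Deligne rational structure}

We have $M_{dR,\R}=M^+_{B,\R}\oplus iM^-_{B,\R}$ and $M_B(3)^+=(2\pi i)^3M_B^-$. By definition \cite{DS,Ne},
$$
\cE=M_{dR,\R}\big/\bigl(F^3M_{dR}\oplus M_B(3)^+\bigr)_\R,\qquad
\cD=\det M_{dR}\otimes\det\bigl(F^3M_{dR}\oplus M_B(3)^+\bigr)^{-1}.
$$
Since $M_B(3)=M_B(3)^+\oplus2\pi i\,M_B(2)^+$, this is equivalent to the formula $\cD=(2\pi i)^{\dim M_B(3)^-}\delta^{-1}\mathcal B$ adopted in \cite{Le}, where $\det M_B(3)=\delta\det M_{dR}$ and $\mathcal B=\det M_B(2)^+\otimes(\det F^3M_{dR})^{-1}$.

\begin{pro}\label{p:det}
Let $z\in M_B^+$ be non-zero and orthogonal to $\omega\otimes\eta$. Then every element of $M_B^+$ orthogonal to $\omega\otimes\eta$ lies in $Ez$, the element $\langle z,\xi\rangle$ is a unit of $\R\otimes E$, and the image of $(2\pi i)^2Ez$ in $\cE$ is $\langle z,\xi\rangle\,\cD$.
\end{pro}

\begin{proof}
In each $M_j$ the involution $F_\infty$ exchanges the two Hodge lines. So there are Betti bases $b^\pm$ and $c^\pm$ of eigenvectors, and
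$$
\omega=\alpha^+b^++\alpha^-b^-,\qquad\eta=\beta^+c^++\beta^-c^-
$$
with $\alpha^\pm,\beta^\pm$ units of $\C\otimes E$. The vectors $b^\pm$ and $c^\pm$ are isotropic, because $F_\infty$ reverses the orientations of $S$ and $Y$. The vectors $\omega$ and $\eta$ are isotropic because of their types. Hence both pairings are alternating, and we may assume that $\langle b^+,b^-\rangle=\langle c^+,c^-\rangle=1$. It follows that $\det M_{1,dR}=(2\pi i)^3\det M_{1,B}$ and $\det M_{2,dR}=2\pi i\det M_{2,B}$. Omitting tensor signs, we obtain the generator
$$
\Delta=(2\pi i)^8\;b^+c^+\wedge b^-c^-\wedge b^+c^-\wedge b^-c^+
$$
of $\det M_{dR}$. Put $A=\alpha^+\beta^+$ and $B=\alpha^-\beta^-$, which are units of $\R\otimes E$. For $z=xb^+c^++yb^-c^-$ with $x,y\in E$ we have
\begin{gather*}
\langle z,\omega\otimes\eta\rangle=Ay+Bx,\qquad\langle z,\xi\rangle=Ay-Bx,\\
(\omega\otimes\eta)\wedge(2\pi i)^2z\wedge(2\pi i)^3b^+c^-\wedge(2\pi i)^3b^-c^+=(Ay-Bx)\,\Delta .
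\end{gather*}
The last line says that $(2\pi i)^2z$ maps to $\langle z,\xi\rangle$ times a generator of $\cD$. If $Ay+Bx=0$, then $y$ determines $z$ and $\langle z,\xi\rangle=2Ay$. This gives the other two assertions.
\end{proof}

\subsection{The cycle class as a period}

Let $v\in\rho_E$. The $\tau$-component of the class $\xi(v)$ is represented by a harmonic form, which is a $K$-equivariant map
$$
\Omega_v^\tau:\ \textstyle\bigwedge^2\fp^+\otimes\fp^-\otimes\C X_{-2}\longrightarrow\{\text{cusp forms of type }\rho_\infty\otimes\rho_f^\tau\}.
$$
Put $x_H=(X_{(2,0)}\wedge X_{(0,2)})\otimes X_{(-2,0)}\otimes X_{-2}$. Let $Z\subset H$ be the group of scalars $(t,t)$. For a cusp form $\phi$ on $G(\A)$ with trivial central character, let
$$
\cP(\phi)=\int_{Z(\A)H(\Q)\backslash H(\A)}\phi(h)\,dh .
$$
We give volume one to $H(\widehat\Z)$, $Z(\widehat\Z)$ and $\SO(2)^2$. We use $dt/|t|$ on $Z(\R)$ and $dx\,dy/y^2$ on each half-plane.

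\begin{pro}\label{p:cycle}
Let $N\geq3$. There are $r\in\Q^\times$ and an $E$-linear map $v\mapsto z(v)\in M_B^+$, defined on the vectors of level $N$ in $\rho_E$, such that $\cZ(\Pi_f\times\sigma_f)$ consists of the images of the $(2\pi i)^2z(v)$ and
$$
\langle z(v),\omega\otimes\eta\rangle=0,\qquad
\langle z(v),\xi\rangle_\tau=r\,\cP\bigl(\Omega_v^\tau(x_H)\bigr)\quad\text{for all }\tau .
$$
\end{pro}

\begin{proof}
In the cohomology of $Y$, the representation $\sigma_f$ occurs only in $H^1_!$. So Thm.~\ref{t:mult}(i) gives $H^4(S\times Y,E)=(M_B\otimes\rho_E)\oplus C$, where $\rho_E$ is not a subquotient of $C$. We have $\mathrm{cl}(Z_N)=(2\pi i)^2[Z_N]$, and the topological class $[Z_N]$ is fixed by $F_\infty$. Write its first component as $\sum z_j\otimes v_j$, where $(v_j)$ is a basis of the vectors of level $N$. Put $z(v)=\sum(v_j,v)z_j$. The two summands have no irreducible subquotient in common, so the $\rho_E$-part of the module generated by $[Z_N]$ is $(\sum Ez_j)\otimes\rho_E$. This proves the assertion on $\cZ(\Pi_f\times\sigma_f)$.

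Let $m\in M_B\otimes_\tau\C$, and let $\Omega$ be the harmonic form of $m(v)$. Rapidly decreasing forms compute cohomology with compact support \cite[Thm.~5.2]{Bo}, so $\Omega-d\beta$ has compact support for some rapidly decreasing $\beta$. The resulting class in $H^4_c$ depends equivariantly on $v$, hence is orthogonal to $C$. Thus, up to a factor in $\Q^\times$ depending only on $N$,
$$
\langle z(v),m\rangle=\int_{Z_N}(\Omega-d\beta)=\int_{Z_N}\Omega .
$$
Stokes' formula applies here because $Z_N$ is complete of finite volume and $\beta$, $d\beta$ are bounded.

For $m=\omega\otimes\eta$ the form has type $(3,1)$, so it restricts to zero on a surface. For $m=\xi$, evaluate its restriction on $(X_2,0)\wedge(0,X_2)\wedge(X_{-2},0)\wedge(0,X_{-2})$. The $(0,1)$-form on $Y$ kills the first three vectors, so the value is $\Omega_v^\tau(x_H)$. The hyperbolic volume form takes the rational value $\pm(8i)^2$ there. Finally, passing from $Z_N$ to the adelic quotient introduces only finite indices and rational volumes.
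\end{proof}

\section{Zeta integrals and test vectors}\label{s:zeta}

\subsection{Novodvorsky's integral}

Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$. Let $U$ be the standard maximal unipotent subgroup of $G$. We use Whittaker coefficients $W_\phi$ and Whittaker models for the character $(n,n')\mapsto\psi(-n_{12}-n_{24}+n'_{12})$ of $U(\A)$. It is trivial on $U_H=U\cap H$. Unipotent groups carry their self-dual measures. For a Whittaker function $W$ on $G(\Q_w)$ and a Schwartz function $\varphi$ on $\Q_w^2$, put
$$
I_w(s,W,\varphi)=\int_{U_H(\Q_w)\backslash H(\Q_w)}W(h)\,\varphi((0,1)h_1)\,|\det h_1|^s\,dh .
$$
Let $I(s,\phi,\varphi)$ be the same integral over $U_H(\A)\backslash H(\A)$, with $W=W_\phi$.

\begin{thm}[Novodvorsky \cite{No}, Soudry {\cite[\S2]{So}}; see {\cite[\S3]{Mo}}]\label{t:nov}
These integrals converge for $\re(s)$ large, and the following hold.
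\begin{enumerate}
\item[(i)] Let $\phi$ be a cusp form on $G(\A)$ with trivial central character. Then $I(s,\phi,\varphi)$ is meromorphic on $\C$. It has at most a simple pole at $s=1$, with residue $\frac12\widehat\varphi(0)\cP(\phi)$, where $\widehat\varphi(0)=\int\varphi$.
\item[(ii)] If $\rho_p$ is unramified, $W$ is spherical with $W(1)=1$, and $\varphi=1_{\Z_p^2}$, then $I_p(s,W,\varphi)$ is the degree eight Euler factor $L(s,\rho_p)$.
\item[(iii)] For any generic $\rho_p$, the functions $I_p(s,W,\varphi)$ span $P(p^{-s})^{-1}\C[p^{\pm s}]$ for a unique polynomial $P$ with $P(0)=1$.
\end{enumerate}
\end{thm}

Part (i) comes from unfolding the integral of $\phi$ against an Eisenstein series in $h_1$. It uses only that $\phi$ is cuspidal. Let $\Sigma$ be the set of primes at which $\rho$ ramifies. For $p\in\Sigma$, the factor $L(s,\rho_p)$ is by definition $P(p^{-s})^{-1}$.

\subsection{The archimedean place}

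For $g\in\GL(2)$ put $m(g)=(\diag(\det g,1),g)\in H$. The first lemma is the usual Fourier argument of Rankin--Selberg theory (compare \cite{JS}).

\begin{lem}\label{l:fourier}
The integrals $I_\infty(s,W,\varphi)$ converge and are holomorphic for $\re(s)>1/2$. We have $I_\infty(1,W,\varphi)\neq0$ for some $K$-finite $W$ and some polynomial multiple $\varphi$ of $\varphi^0(x,y)=e^{-\pi(x^2+y^2)}$.
\end{lem}

\begin{proof}
Parametrize $U_H(\R)\backslash H(\R)$ by $h=a\,m(g)\,(k',1)$ and $g=\diag(ty,t)k$, with $a,t>0$, $y\in\R^\times$ and $k,k'\in\SO(2)$. Up to a positive constant, $I_\infty(s,W,\varphi)$ equals
$$
\int\varphi((0,a)k')\,a^{2s}\;W\bigl(m(g)(k',1)\bigr)\,(t^2|y|)^{s-1}\,dg\,d^\times a\,dk',
\qquad dg=|y|^{-1}d^\times y\,d^\times t\,dk .
$$
On $m(\diag(ty,t))$ the simple roots of $G$ take the values $t,y,y$, and the square root of the modulus character is $(ty)^2$. A Whittaker function of a tempered representation is bounded by this square root, up to logarithmic factors, and decreases rapidly as a simple root grows \cite[\S15.2]{Wa}. So for every $R$ there is a continuous seminorm $q$ on the smooth vectors of $\rho_\infty$ with
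$$
|W(m(g)(k',1))|\leq q(W)\,(t|y|)^{3/2}(1+t+|y|)^{-R}.
$$
This proves the first assertion. It also shows that $J(W)=\int W(m(g))\,dg$ is continuous in $W$.

Suppose that $J=0$. Translate $W$ by an element $n$ of the unipotent radical of the Klingen parabolic of $\GSp(4,\R)$. This multiplies $W(m(g))$ by $\psi(cn_{14}-dn_{12})$, where $(c,d)=(0,t)k$ is the bottom row of $g$. By injectivity of the Fourier transform on $\R^2$, the integral over $y$ vanishes for each $(c,d)\neq0$. In particular
$$
\int_{\R^\times}W\bigl(m(\diag(y,1))\bigr)\,|y|^{-1}d^\times y=0\quad\text{for all smooth }W.
$$
Translation by $1+xE_{24}\in\GSp(4,\R)$ multiplies this integrand by $\psi(-xy)$. So $W(1)=0$ for all $W$, which is absurd.

By density, $J(W)\neq0$ for a $K$-finite $W$ having some weight $l$ under $k'$. Take $\varphi=(y\pm ix)^{|l|}\varphi^0$, with the sign giving weight $-l$. Then $I_\infty(1,W,\varphi)$ is a positive multiple of $J(W)$.
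\end{proof}

Let $\epsilon=m(\diag(-1,1))\in H(\R)$, and let $\fh=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ be the derived complex Lie algebra of $H$. Write $V_{(a,b)}$ for the representation of $\mathrm U(2)$ with highest weight $(a,b)$. We have $\Pi_\infty=D\oplus\epsilon D$, where $D$ is the discrete series of $\mathrm{Sp}(4,\R)$ with minimal type $V=V_{(3,-1)}$. The highest weight of any type of $D$ is $(3,-1)$ plus a sum of roots among $(1,-1)$, $(2,0)$, $(1,1)$, $(0,-2)$ \cite[Thm.~9.20]{Kn}. Its first coordinate is therefore at least $3$.

Let $e_j\in V$ be a non-zero vector of weight $(j,2-j)$, for $-1\leq j\leq3$. Let $u\in\sigma_\infty$ be a non-zero vector of weight $-2$. We shall use twice the following fact: the projection of a tensor product of two $\mathrm U(2)$-types onto its highest constituent is multiplication of binary forms, so it kills no non-zero pure tensor. The filtration used in the next proof is in the manner of Casselman and Osborne \cite{CO}, and the relations \eqref{schmid} are instances of Schmid's equations.

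\begin{lem}\label{l:test}
Let $\lambda\neq0$ be a linear form on the $K$-finite vectors of $\rho_\infty$, invariant under $\fh$ and $\epsilon$. Then $\lambda(e_0\otimes u)\neq0$.
\end{lem}

\begin{proof}
We have $\fp^-\otimes V=V_{(3,-3)}\oplus V_{(2,-2)}\oplus V_{(1,-1)}$, and only the first summand can occur in $D$. Its weight spaces are lines. Hence vectors $X_\alpha e_j$ with $X_\alpha\in\fp^-$ which have the same weight are multiples of one another:
\begin{equation}\label{schmid}
\begin{gathered}
X_{(-1,-1)}e_j\in\C X_{(-2,0)}e_{j+1}\quad(j\leq2),\qquad X_{(-1,-1)}e_3\in\C X_{(0,-2)}e_2,\\
X_{(0,-2)}e_{-1}=c\,X_{(-2,0)}e_1\quad\text{for some }c\in\C .
\end{gathered}
\end{equation}
By invariance under $\epsilon$, the form $\lambda$ is non-zero on $D\otimes\sigma_\infty$. It defines a non-zero $\fh$-map $T:D\to\sigma_\infty^\vee\simeq\sigma_\infty$, where the first $\mathfrak{sl}_2$ acts trivially on the target. In particular $T$ kills every weight vector whose weight has non-zero first coordinate. Suppose that $\lambda(e_0\otimes u)=0$. Then $Te_0=0$, and so $T(V)=0$.

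First consider $e'=X_{(1,1)}e_{-1}$, of weight $(0,4)$. As $[\fp^+,\fp^-]$ preserves $V$, we have modulo $V$
$$
X_{(0,-2)}e'\equiv X_{(1,1)}X_{(0,-2)}e_{-1}=c\,X_{(1,1)}X_{(-2,0)}e_1\equiv c\,X_{(-2,0)}X_{(1,1)}e_1 .
$$
The last vector is killed by $T$, so $X_{-2}Te'=0$. Since $X_{-2}$ is injective on the weight $4$ line of $\sigma_\infty$, we get $Te'=0$.

Let $D_n$ be the span of the vectors $Y_1\cdots Y_ke_j$, where $k\leq n$ and the $Y_i$ are root vectors in $\fp^+\oplus\fp^-$. These spaces are $\mathrm U(2)$-stable and exhaust $D$. Let $n\geq1$ and assume that $T(D_{n-1})=0$. Then $T(Y_1\cdots Y_ne_j)$ does not depend on the order of the $Y_i$. It vanishes if some $Y_i$ lies in $\fh$, as we see by moving this factor to the left. It vanishes if some $Y_i$ is $X_{(-1,-1)}$: move this factor to the right, and use \eqref{schmid} to return to the previous case. There remains $X_{(1,1)}^ne_j$. The first coordinate of its weight is $n+j$, which is zero only for $e'$. So $T(D_n)=0$. By induction $T=0$, a contradiction.
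\end{proof}

\subsection{De Rham--Whittaker periods and the finite places}\label{s:periods}

For $a\in\Aut(\C)$ let $\chi\in\widehat\Z^\times$ be its cyclotomic character, and put $t_a=m(\diag(\chi^{-2},\chi^{-1}))$. Each simple root of $G$ takes the value $\chi^{-1}$ on $t_a$. Hence ${}^aW(g)=a(W(t_ag))$ defines an action of $\Aut(\C)$ on Whittaker functions on $G(\A_f)$, and likewise on $G(\Q_p)$.

The Whittaker functionals on $\rho_E$ with values in $E(\mu_\infty)$ form a line over this field, because twisted coinvariants commute with extension of scalars. The formula $\Lambda\mapsto a\circ\Lambda\circ t_a$ gives a semilinear action of $\mathrm{Gal}(E(\mu_\infty)/E)$ on this line, with open stabilizers. By Hilbert's Theorem 90 it fixes a non-zero vector. We obtain a Whittaker model $v\mapsto W_v$, unique up to $E^\times$, in which $W_v$ is fixed by $\Aut(\C/E)$ for $v\in\rho_E$. If $a$ extends $\tau$, then $W_v^\tau={}^aW_v$ depends only on $\tau$. These functions span the Whittaker model of $\rho_f^\tau$.

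Identify $\rho_\infty$ with its Whittaker model. Let $\kappa$ generate the line of $K$-maps from $\bigwedge^2\fp^+\otimes\fp^-\otimes\C X_{-2}$ to $\rho_\infty$. On $\bigwedge^2\fp^+\otimes\fp^-=V_{(3,1)}\otimes V_{(0,-2)}$ it is the projection onto the highest constituent $V$. Hence
$$
W_\infty:=\kappa(x_H)\in\C^\times\,e_0\otimes u .
$$
By uniqueness of Whittaker models there are numbers $p_\tau$ such that
\begin{equation}\label{period}
W_{\Omega_v^\tau(x)}=p_\tau\;\kappa(x)\otimes W_v^\tau\quad\text{for all $x$ and $v$}.
\end{equation}
We put $p_\kappa=(p_\tau)_\tau\in\C\otimes E$, which is well defined up to $E^\times$. Its component at the given embedding is non-zero, since $\Pi$ is globally generic.

Thus $p_\kappa$ is the factor which turns a Whittaker-rational class into a de Rham-rational one, as in \cite[\S4]{Le}. It is the product of the corresponding factors $p(\Pi)$ and $p(\sigma)$ for $\omega$ and $\eta$. Indeed, $F_\infty$ acts on forms on $Y$ through right translation by $\diag(-1,1)\in\GL(2,\R)$, which does not affect the finite places. Finally put
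$$
I_\kappa=I_\infty(1,W_\infty,\varphi^0).
$$
We shall see that $I_\kappa\neq0$. The period $p(\Pi\times\sigma)$ is $p_\kappa$ for the generator $\kappa$ with $I_\kappa=1$.

Suppose that $W$ is spherical and $\varphi_f$ equals $1_{\Z_p^2}$ outside $\Sigma$. For factorizable data put
$$
\ell_s(W,\varphi_f)=\prod_{p\in\Sigma}I_p(s,W_p,\varphi_p)\big/L(s,\rho_p),
$$
where $W_p(1)=1$ for $p\notin\Sigma$, and extend bilinearly. This is an entire function of $s$. We use the same notation for $\rho_f^\tau$. The change of variable in the next proof is taken from \cite[\S3.3]{Le}.

\begin{lem}\label{l:finite}
There are $v\in\rho_E$ and a $\Q$-valued $\varphi_f$, both as above outside $\Sigma$, and $\ell\in E^\times$, such that $\ell_1(W_v^\tau,\varphi_f)=\tau(\ell)$ for all $\tau$.
\end{lem}

\begin{proof}
The coefficient of $p^{-js}$ in $I_p(s,W,\varphi)$ is the integral of $W(h)\varphi((0,1)h_1)$ over $|\det h_1|=p^{-j}$. On the diagonal torus of $H$, the support of $W$ bounds the simple roots from above, and that of $\varphi$ bounds the last entry of $h_1$. With $|\det h_1|$ fixed, these conditions define a compact set. So the coefficient is a finite sum of values of the integrand, with rational weights.

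The substitution $h\mapsto t_a^{-1}h$ preserves the measure, $|\det h_1|$ and $(0,1)h_1$. Hence $I_p(s,{}^aW,a\circ\varphi)$ is obtained by applying $a$ to the coefficients of $I_p(s,W,\varphi)$. By Thm.~\ref{t:nov}(iii), the same holds for the $L$-factors. Therefore
$$
\ell_1({}^aW,a\circ\varphi_f)=a\bigl(\ell_1(W,\varphi_f)\bigr).
$$
The bilinear form $\ell_1$ is non-zero, again by Thm.~\ref{t:nov}(iii). So it is non-zero on some pair $(W_v,\varphi_f)$ with $v\in\rho_E$ and $\varphi_f$ rational-valued, and the displayed formula gives the lemma.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

Thm.~\ref{main} and Cor.~\ref{tate} follow from the next statement on scaling $\kappa$ so that $I_\kappa=1$.

\begin{thm}\label{general}
We have $I_\kappa\neq0$ and $p_\kappa\in(\C\otimes E)^\times$, and every $L(s,\rho_f^\tau)$ has a simple pole at $s=1$. For all sufficiently divisible $N$,
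$$
\cZ(\Pi_f\times\sigma_f)=I_\kappa\;p_\kappa\,\Res_{s=1}L(s,\Pi\times\sigma)\,\cD(\Pi_f\times\sigma_f).
$$
\end{thm}

\begin{proof}
Fix $v$, $\varphi_f$ and $\ell$ as in Lem.~\ref{l:finite}. For a $K$-finite $W\in\rho_\infty$, let $\phi_W\in\rho$ be the cusp form with Whittaker function $W\otimes W_v$. Then
$$
I(s,\phi_W,\varphi_\infty\varphi_f)=I_\infty(s,W,\varphi_\infty)\,\ell_s(W_v,\varphi_f)\,L(s,\rho_f).
$$
The left side has at most a simple pole at $s=1$. For the data of Lem.~\ref{l:fourier}, the first two factors on the right do not vanish there. So the pole of $L(s,\rho_f)$ is simple, and for all $W$ and $\varphi_\infty$ we have
\begin{equation}\label{res}
\tfrac12\,\widehat\varphi_\infty(0)\,\widehat\varphi_f(0)\,\cP(\phi_W)=I_\infty(1,W,\varphi_\infty)\;\ell\,\Res_{s=1}L(s,\rho_f).
\end{equation}
The same data show that the rational number $\widehat\varphi_f(0)$ and the linear form $W\mapsto\cP(\phi_W)$ are non-zero. This form is invariant under $\fh$ and $\epsilon$. By Lem.~\ref{l:test}, $\cP(\phi_{W_\infty})\neq0$. Now \eqref{res} with $\varphi_\infty=\varphi^0$ gives $I_\kappa\neq0$.

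Let $N\geq3$ be any level of $v$. Put $z=z(v)$, $\phi^\tau=\Omega_v^\tau(x_H)$ and $\varphi=\varphi^0\varphi_f$. Prop.~\ref{p:cycle}, Thm.~\ref{t:nov} and \eqref{period} give
\begin{align}
\langle z,\xi\rangle_\tau&=r\,\cP(\phi^\tau)=2r\,\widehat\varphi_f(0)^{-1}\Res_{s=1}I(s,\phi^\tau,\varphi),\label{one}\\
I(s,\phi^\tau,\varphi)&=p_\tau\,I_\infty(s,W_\infty,\varphi^0)\,\ell_s(W_v^\tau,\varphi_f)\,L(s,\rho_f^\tau)\qquad(\re(s)\gg0).\label{two}
\end{align}
At the given embedding, $\phi^\tau$ is a non-zero multiple of $\phi_{W_\infty}$, so $z\neq0$. By Prop.~\ref{p:det}, the number \eqref{one} is then non-zero for every $\tau$. So \eqref{two} shows that $p_\tau\neq0$, and that $L(s,\rho_f^\tau)$ is meromorphic for $\re(s)>1/2$ with a simple pole at $s=1$. Taking residues, we find in $\C\otimes E$
$$
\langle z,\xi\rangle=\frac{2r\ell}{\widehat\varphi_f(0)}\;I_\kappa\;p_\kappa\,\Res_{s=1}L(s,\Pi\times\sigma).
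$$
The first factor lies in $E^\times$. By Prop.~\ref{p:det} and Prop.~\ref{p:cycle}, the space $\cZ(\Pi_f\times\sigma_f)$ is the image of $(2\pi i)^2Ez$, which is $\langle z,\xi\rangle\,\cD(\Pi_f\times\sigma_f)$.
\end{proof}

\begin{rem}\label{r:norm}
The archimedean vector of \cite{Le} lies on the line of $\epsilon W_\infty$, and $\epsilon W_\infty$ has the same integral against $\varphi^0$ as $W_\infty$. There it is scaled so that this integral is $\Gamma_\C(s+2)\Gamma_\C(s+1)^2\Gamma_\C(s)$, whence $I_\kappa\in\pi^{-8}\Q^\times$. This is cancelled in \cite{Le} by a factor $(2\pi i)^8$, which appears at the end of \S2.3 in the comparison of the cycle integral with $\cD$. When all Tate twists are read inside $M_\C$, as here, Prop.~\ref{p:det} shows that the comparison has no such factor. We therefore count $(2\pi i)^8$ as part of $\kappa$, which gives our normalization up to $\Q^\times$. A reader who keeps the vector of \cite{Le} together with our conventions must insert $\pi^{-8}$ on the right of Thm.~\ref{main}. Thm.~\ref{general} covers both readings.
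\end{rem}

\begin{rem}
Here is an independent check of the power of $2\pi i$ in Prop.~\ref{p:det}. The class $(2\pi i)^2z$ comes from a cycle over $\Q$, so it lies in $M_{dR}$. The contraction of $z$ with $\omega$ thus lies in $2\pi i\,M_{2,dR}$. Being orthogonal to $\eta$, it lies in $2\pi iE\eta$. So modulo $E^\times$ we have $\langle z,\xi\rangle=2\pi i\langle\eta,F_\infty\eta\rangle=\pi^3\|f\|^2$, where $f$ is the newform of $\sigma$. Rankin's formula now gives $\cZ=\Res_{s=1}L(s,\sigma\times\sigma)\,\cD$. This is what the conjecture of the introduction predicts for the rank four motive $M\simeq M_2\otimes M_2(-1)$.
\end{rem}

\end{document}
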